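# Quasi-polynomial distribution of automata using certified linearizations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the *distribution problem*: given an automaton with $N$ states whose language is closed under commuting independent actions of $n$ processes, construct an equivalent asynchronous automaton. Zielonka's theorem solves the problem, but the known general constructions, deterministic or not, are exponential in $n$. We give a nondeterministic construction with $N^2\cdot 2^{O(\log^2 n)}$ states per process. It rests on a way of certifying a linearization of an arbitrarily long concurrent execution with $O(\log^2 n)$ bits per event. The construction also yields summaries with several concurrent interfaces, and extends to weighted automata.

## 1 Introduction

A basic task in the theory of concurrent systems is to turn a sequential description of a behaviour into a concurrent system. Compositional verification provides an instance. Esparza, Jezequel and Schwoon [8] replace a parallel composition by a *summary*, a transition system with the same traces on one interface component. If the interface consists of $n$ concurrent components, a sequential summary loses their concurrency, and one would like a summary with $n$ components instead.

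In general, we are given an automaton $\mathcal A$ with $N$ states, whose actions are distributed over $n$ processes and whose language does not depend on the order of independent actions. We want an equivalent *asynchronous automaton*, in which every process has its own states and processes communicate only through shared actions.

Zielonka [19] proved that one always exists. The authors of [8] mention his construction as an alternative to theirs, and set it aside because of its complexity and the amount of information it attaches to each event. That amount is large. The best published deterministic construction has $4^{n^4}N^{n^2}$ states per process for a deterministic $\mathcal A$ [9], and the known nondeterministic constructions are also at least exponential in $n$.

We show that, with nondeterminism,
$$N^2\cdot 2^{O(\log^2 n)}$$
states per process suffice. The dependence on $n$ thus drops from exponential to quasi-polynomial, and the exponent of $N$ drops to $2$. The bound does not depend on the number of actions or on which processes share them, and $\mathcal A$ may be nondeterministic.

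The processes guess a spanning tree of the execution and run $\mathcal A$ around it, which accounts for the factor $N^2$. The difficulty is to verify that this tour respects causality. We do so in $O(\log n)$ levels, each using $O(\log n)$ bits.

**Related work.** Zielonka's deterministic construction has been improved several times [15,10,9]. Genest, Gimbert, Muscholl and Walukiewicz [9] also prove a lower bound exponential in $n$ for deterministic automata that are *locally rejecting*. Our result shows that no such bound holds for nondeterministic automata.

Nondeterministic constructions are due to Pighizzini [17], Baudru and Morin [3], and Baudru [2]. The last two are polynomial in $N$ for a fixed alphabet, but none avoids an exponential dependence on $n$; see the discussion in [4]. Small constructions were known in restricted settings: quadratic ones for acyclic and tree-like architectures [12,13], and one that is exponential only in a fairness parameter [4].

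We use several existing ideas. Evaluating a word automaton on a linearization defined inside the execution is classical [7]. The halving argument in Lemma 7 is close to that of local first search [16]. Reusing time-stamps is the subject of [11,15], and our tickets adapt credit-based termination detection [14]. Routing information along paths of small congestion is central to [5,1]. The only nontrivial result we use without proof is the theorem on tree-partitions [6,18].

## 2 Preliminaries

### 2.1 Asynchronous automata

Fix processes $1,\dots,n$, with $n\ge2$. A *distributed alphabet* is a finite set $\Sigma$ of actions, each with a nonempty set $\mathrm{dom}(a)$ of processes. Two actions are *independent* if their domains are disjoint. Two words are *equivalent* if one can be obtained from the other by swapping adjacent independent actions. A language is *trace-closed* if it is a union of equivalence classes.

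An *automaton* is a nondeterministic finite automaton over $\Sigma$. An *asynchronous automaton* consists of:

- a finite set $S_p$ of states and an initial state for every process $p$;
- a transition relation on $\prod_{p\in\mathrm{dom}(a)}S_p$ for every action $a$;
- a set of final global states, contained in $\prod_p S_p$.

An $a$-transition reads and changes only the states of the processes in $\mathrm{dom}(a)$. A word is accepted if some run on it ends in a final global state. The *size* is $\max_p|S_p|$.

### 2.2 Event graphs

The *event graph* $G(w)$ of a word $w$ has the positions of $w$ as vertices, called *events*. For every process $p$, a *$p$-edge* leads from each event involving $p$ to the next one. These events and edges form the *line* of $p$. Parallel edges may occur.

All paths are directed, and $e\le f$ means that there is a path from $e$ to $f$. A *linearization* is a total order on the events that contains $\le$. The words read along linearizations of $G(w)$ are exactly those equivalent to $w$.

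For a set $V$ of events, $m(V)$ is the number of processes with an event in $V$. The set is *convex* if $e\le f\le g$ and $e,g\in V$ imply $f\in V$. When we work inside $V$, we only consider edges with both ends in $V$. An edge *leaves* a set if its source is in the set and its target is not.

A line meets a convex set in a path, and a downward closed subset contains an initial part of that path. Hence:

> $(\ast)$ Inside a convex set $V$, at most $m(V)$ edges leave any downward closed subset of $V$.

### 2.3 Local rules

A *scheme* consists of a finite set of labels and a rule. The rule inspects one event and the labels of its incoming and outgoing edges. A labelling of the edges is *valid* if the rule holds at every event.

We also attach data to events. Formally, each edge carries a copy of the data of both its ends, and the rule checks that the copies around an event agree. The rule can therefore read the data of neighbouring events.

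## 3 The Distribution Problem

**Definition 1 (Distribution problem).** Given an automaton $\mathcal A$ with a trace-closed language, construct an asynchronous automaton with the same language.

Our main result is the following.

**Theorem 1.** *For every automaton $\mathcal A$ with $N$ states and a trace-closed language over $n$ processes, one can construct an equivalent asynchronous automaton of size $N^2\cdot2^{O(\log^2 n)}$. The implied constant is absolute.*

**Composing summaries does not work.** One might give each process the projection of the language onto its own actions. Let $a$, $b$, $c$ have domains $\{1\}$, $\{2\}$, $\{1,2\}$, and consider the trace-closed language $\{ac,bc\}$. Its projections are $\{ac,c\}$ and $\{bc,c\}$, and their parallel composition also accepts $abc$. So the processes must exchange information, and the question is how much.

## 4 Two Attempts

We reach the solution through two simpler constructions. Each fails, but each supplies a part of the final one.

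In this section and the next, a *graph* is an event graph that has a greatest event and in which every event involves at most two processes. Lemma 1 reduces the general case to such graphs.

### 4.1 First attempt

**Definition 2.** A *tree* of a graph selects one outgoing edge, the *tree edge*, of every event except the greatest. Its target is the *parent* of the event. If an event has two children, the tree also orders them.

We write $T(e)$ for the subtree of $e$. The *post-order* $\prec$ lists the subtrees of the children of an event, in order, and then the event itself. The tree is *legal* if $\prec$ is a linearization.

Since graphs are acyclic, the tree edges always form a spanning tree rooted at the greatest event. Two bits per edge describe a tree, and a local rule can check the description.

> **Attempt 1.** Guess a tree and run $\mathcal A$ along its post-order.

This works provided that legality can be checked.

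**Definition 3.** A *linearization scheme* is a scheme such that every valid labelling of a graph describes a legal tree, and every graph has a valid labelling.

**Lemma 1.** *Suppose there is a linearization scheme with $\lambda$ labels. Then every automaton $\mathcal A$ with $N$ states and a trace-closed language is equivalent to an asynchronous automaton $\mathcal B$ of size at most $\lambda(N^2+1)+2$.*

*Proof.* Introduce silent actions $\langle p,q\rangle$ with domain $\{p,q\}$, and a silent action $\top$ with domain $\{n\}$. If $\mathrm{dom}(a)=\{p_1<\dots<p_r\}$, let $\bar a$ have domain $\{p_r\}$. Put
$$\eta(a)=\langle p_1,p_2\rangle\cdots\langle p_{r-1},p_r\rangle\;\bar a\;\langle p_{r-1},p_r\rangle\cdots\langle p_1,p_2\rangle,$$
$$z=\langle1,2\rangle\cdots\langle n-1,n\rangle\,\top .$$
For every word $w$, the event graph $G=G(\eta(w)z)$ is a graph in our sense. If two positions of $w$ share a process, there is a path from the barred event of the first to that of the second. So the barred events, read along any linearization of $G$, spell a word equivalent to $w$.

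Extend the scheme by putting a pair of states of $\mathcal A$ on every tree edge. At an event $g$ with $j\le 2$ children, require states $s_0,\dots,s_j,s'$ such that:

- the tree edge of the $i$-th child carries $(s_{i-1},s_i)$;
- $(s_j,a,s')$ is a transition of $\mathcal A$ if $g$ has action $\bar a$, and $s'=s_j$ if $g$ is silent;
- the tree edge of $g$ carries $(s_0,s')$ or, if $g$ has no outgoing edge, $s_0$ is initial and $s'$ is final.

By induction on the tree, such pairs exist iff $\mathcal A$ accepts the word spelled in post-order. Since the language is trace-closed, $G$ has a valid extended labelling iff $\mathcal A$ accepts $w$.

Now give each process the extended labels as states, together with two states *init* and *done*. A transition on one of the new actions leads from incoming labels to outgoing labels that satisfy the rule. Here *init* stands for a missing incoming edge and *done* for a missing outgoing edge. No transition enters *init* or leaves *done*. Runs on $\eta(w)z$ from all-*init* to all-*done* are then exactly the valid labellings of $G$.

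The $a$-transitions of $\mathcal B$ are the compositions of these transitions along $\eta(a)$, which involve only $\mathrm{dom}(a)$. Its final states are those from which $z$ can lead to all-*done*. ∎

Without a check of legality, the attempt fails. Consider the word $abcd$ with domains $\{1,2\}$, $\{2\}$, $\{1\}$, $\{1,2\}$. Let $b$ be the parent of $a$, and let $c$ be the first child of $d$. The post-order is $cabd$, although $a<c$.

### 4.2 Second attempt

To check legality, we cut the tree into parts that are consecutive in post-order, and compare the parts containing the two ends of each edge.

**Definition 4.** A *piece* is a set $V$ of events that is connected in the tree. Its *top* is its event closest to the root. Its *spine* is obtained by starting at the top and repeatedly descending to the first of the children that lie in $V$.

A *slicing* of $V$ marks events $h_1<\dots<h_k$ of the spine, where $h_k$ is the top, and declares every edge inside $V$ to be *inner* or *outer*. The *index* $\rho(e)$ of $e\in V$ is the number $j$ such that $h_j$ is the first marked event on the tree path from $e$, including $e$ itself. The *slices* are the pieces $E_j=\{e:\rho(e)=j\}$.

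The slicing is *correct* if $\rho(e)=\rho(f)$ for every inner edge $(e,f)$, and $\rho(e)<\rho(f)$ for every outer edge $(e,f)$.

The set $E_1\cup\dots\cup E_j$ is $V\cap T(h_j)$. It is an initial segment of $V$ in post-order, because the spine always takes the first available child. Hence, in every tree:

> $(\dagger)$ If $i<j$, then all events of $E_i$ precede all events of $E_j$ in post-order.

So the outer edges of a correct slicing agree with $\prec$, and the inner edges can be handled by slicing the slices. Correctness would be easy to check if every event carried its index, but indices are unbounded.

> **Attempt 2.** Let every event carry its index modulo a large number $\mu$.

This fails for every $\mu$. Take an event $e$ on processes $\{2,3\}$, followed by $h_1$ on $\{1,3\}$, then $h_2,\dots,h_\mu$ on $\{1\}$, and $h_{\mu+1}$ on $\{1,2\}$. If $e$ is a child of $h_1$, then $\rho(e)=1$ and the tree is legal. If $e$ is the second child of $h_{\mu+1}$, then $\rho(e)=\mu+1$ and the edge $(e,h_1)$ goes backwards. In both cases, the two ends of the only non-tree edge have residue $1$.

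## 5 The Solution

The second attempt reuses a number while some edge still refers to its previous use. We therefore use several *clocks*, of different colours. A clock issues *tickets*, which travel along edges, and it may restart only when all its tickets have returned. Since tickets move forward in an acyclic graph, a ticket issued after a restart cannot stand in for one that is still missing.

### 5.1 Stampings

Fix a bound $\beta=O(n^9)$, large enough for Lemma 6. Colours range over $\{0,\dots,n+2\}$. Ranks, balances and numbers of tickets range over $\{0,\dots,\beta\}$.

**Definition 5.** A *stamping* of a slicing of $V$ consists of the following data.

- Every event has at most three *stamps* $(c,r)$, of distinct colours $c$. We call $r$ the *rank*.
- Every edge has a colour.
- Every edge carries at most $32$ *clocks* $(c,r,b)$, of distinct colours. We call $b$ the *balance*.
- Every edge carries some number of *$c$-tickets* for each colour $c\ge1$ that occurs in a stamp of its target. It carries no other tickets.
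- Every edge of the spine carries a counter.

The data must satisfy four rules.

**(R1)** Clocks are created only on the spine, in the form $(c,0,0)$ and in the order $c=0,1,2,\dots$. The counter records how many have been created. An event *holds* the clocks that it creates or receives. It sends each of them along at most one outgoing edge, and sends no other clocks. Clocks change only as described in (R3).

**(R2)** An unmarked event has the same stamps as its parent. For each $c$, it sends as many $c$-tickets as it receives. If it receives any, at least one goes along its tree edge.

**(R3)** A marked event sends $c$-tickets only if it has a stamp of colour $c$. If it has the stamp $(c,r)$, then it holds a clock $(c,r_0,b_0)$. If $r\ne r_0+1$, we say that the event *restarts* the clock, and we require $c\ge1$ and $b_0=0$. The clock becomes $(c,r,b)$, where $b$ is $b_0$ plus the number of $c$-tickets sent by the event, minus the number received.

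**(R4)** If an edge $(e,f)$ has colour $c$, then $e$ and $f$ have stamps $(c,r)$ and $(c,r')$. We require $r=r'$ if the edge is inner, and $r<r'$ if it is outer. If $c\ge1$, the edge carries at least one $c$-ticket.

The rules are local, and the data take $O(\log n)$ bits per event and per edge.

**Lemma 2.** *A slicing that has a stamping is correct.*

*Proof.* Fix a colour $c$, and let $g_1<\dots<g_s$ be the marked events with a stamp of colour $c$. By (R1), at most one clock of colour $c$ is created and it is never copied, so it moves along a path. By (R3), this path contains $g_1,\dots,g_s$, and the clock changes only at these events.

Cut the sequence $g_1,\dots,g_s$ into *periods* just before every restart. Within a period the ranks strictly increase. Colour $0$ has only one period.

Let $c\ge1$, and call an edge *loaded* if it carries a $c$-ticket. We claim that if a path of loaded edges leads from $g_a$ to $g_{a'}$, then these events are in the same period.

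Otherwise some $g_i$ with $a<i\le a'$ restarts the clock. Let $U$ be the set of events of $V$ that are not reachable from $g_i$ inside $V$. No edge enters $U$. The set $U$ contains $g_1,\dots,g_{i-1}$ and none of $g_i,\dots,g_s$. Every other event of $U$ sends as many $c$-tickets as it receives. So the number of $c$-tickets on edges leaving $U$ equals the number sent by $g_1,\dots,g_{i-1}$ minus the number they receive. This is the balance of the clock on arrival at $g_i$, which is $0$. But the loaded path from $g_a$ to $g_{a'}$ leaves $U$, a contradiction.

Now let $(e,f)$ be an edge of colour $c$. By (R2), $e$ and $f$ have the same stamps as $h_{\rho(e)}$ and $h_{\rho(f)}$. By (R4), it suffices to show that these two marked events are in the same period. This is clear for $c=0$.

For $c\ge1$, the edge is loaded. By (R2), we can walk backwards from $e$ along loaded edges until we reach a marked event $g$, possibly $e$ itself. Since $g$ sends $c$-tickets, it is one of the $g_i$. By (R2) again, the tree paths from $e$ to $h_{\rho(e)}$ and from $f$ to $h_{\rho(f)}$ are loaded. So loaded paths lead from $g$ to both marked events, and the claim applies. ∎

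### 5.2 Existence of stampings

Call a slicing of $V$ *dense* if
$$m(E_j\cup E_{j+1})>\tfrac{15}{16}\,m(V)\qquad\text{for all } 1\le j<k.$$
Throughout this subsection we fix a dense, correct slicing of a convex piece $V$, and put $m=m(V)$. We construct a stamping in three steps: we show that few comparisons of indices overlap, we group the comparisons into classes served by one clock each, and we route the clocks.

Let $\sigma(e)$ be the largest $i$ with $h_i\le e$, or $0$ if there is none. Both $\rho$ and $\sigma$ are nondecreasing along paths. For $0\le i<k$, put
$$F_i=\{e\in V:\sigma(e)=i\},\qquad R_i=\{\rho(e),\rho(f): (e,f)\text{ is an edge with } e\in F_i\}.$$
Every event except $h_k$ belongs to one of the sets $F_i$, and its index belongs to the corresponding $R_i$. For $i\ge1$, we have $\min R_i=i$, and $h_i$ is the only marked event of $F_i$. Every path from $h_i$ to an event of $F_i$ stays in $F_i$.

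**Lemma 3.**

*(a) Let $0\le i<k$ and $D_i=F_0\cup\dots\cup F_i$. At most $m$ slices $E_j$ with $j>i$ contain an event of $D_i$ or the target of an edge with source in $D_i$. In particular, $|R_i|\le m+1$.*

*(b) For every $t$, at most $m$ of the sets $R_i$ with $i\ge1$ contain both an index $\le t$ and an index $>t$.*

*Proof.* (a) The set $D_i$ is downward closed and contains no $h_j$ with $j>i$. If such a slice $E_j$ meets $D_i$, then a tree edge inside $E_j$ leaves $D_i$. If it does not, then any edge from $D_i$ into $E_j$ leaves $D_i$. So every slice in question contains the target of an edge leaving $D_i$, and $(\ast)$ applies. For the last assertion, note that all indices in $R_i$ are at least $i$.

(b) For such a set, $i\le t$, and some edge $(e,f)$ has $e\in F_i$ and $\rho(f)>t$. Take a path from $h_i$ to $e$ and extend it by this edge. It starts in the downward closed set $E_1\cup\dots\cup E_t$ and ends outside. So some edge with source in $F_i$ leaves that set. Different values of $i$ give different edges, and $(\ast)$ applies. ∎

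Put $M=m+2$. Divide the indices $1,\dots,k$ into consecutive *rounds* of $2m+2$ indices, and the rounds into consecutive *phases* of $6M$ rounds. The last round and the last phase may be shorter. A phase has at most $K=6M(2m+2)=O(m^2)$ indices.

For $C\subseteq\{1,\dots,k-1\}$, put $R(C)=\bigcup_{i\in C}R_i$. We say that $C$ *visits* the phases that meet $R(C)$.

We use the following form of the tree-partition theorem [6; 18, Theorem 1].

> If an undirected graph has treewidth at most $\tau\ge1$ and maximum degree at most $\Delta\ge1$, then its vertices can be partitioned into parts of size at most $9(\tau+1)\Delta$ such that the quotient graph is a forest.

Here two distinct parts are adjacent in the quotient if some edge joins them.

**Lemma 4.** *The set $\{1,\dots,k-1\}$ can be partitioned into classes of size $O(m^7)$, and the classes can be given colours in $\{1,\dots,M\}$, such that:*

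*(a) every phase is visited by at most two classes;*

*(b) if two classes have the same colour, then all phases visited by one of them precede all phases visited by the other.*

*Proof.* In this proof, "set" means one of the $R_i$ with $i\ge1$. A set *crosses* a boundary between phases if it has indices on both sides.

Form an undirected graph on the phases, joining two phases if some set meets both. By Lemma 3(b), a phase meets at most $K+m$ sets. So the degrees are at most $(K+m)m=O(m^3)$.

For each phase, form a bag consisting of that phase and all earlier phases that meet a set crossing the boundary just before it. In the order of the phases, these bags form a path decomposition. By Lemma 3, they have size at most $1+m(m+1)$. The tree-partition theorem therefore gives parts of size $O(m^5)$. Root every component of the quotient forest.

The phases met by a set $R_i$ are pairwise adjacent, so they lie in one part or in two adjacent parts. Assign $i$ to the part, among these, that is closest to the root. The group of indices assigned to a part has size $O(m^5)(K+m)=O(m^7)$. A phase is visited only by the group of its own part and the group of the parent part.

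Split each group at every phase boundary that none of its sets crosses. The resulting nonempty subgroups are the classes. Classes from the same group visit different phases, which proves (a).

The *span* of a class is the interval from the first to the last phase that it visits. Every boundary within the span is crossed by a set of the class. So a phase lies in at most $m$ spans that begin earlier, by Lemma 3(b), and in at most two spans that begin with it. Colouring the spans greedily from left to right with $M$ colours gives (b). ∎

Say that a colour is *needed* in a phase if a class of that colour visits the phase. Up to $M$ clocks may exist at the same time, too many for the spine to carry. The next lemma stores the waiting clocks in the processes. This is the only place where density is used.

**Lemma 5.** *For every colour $c\ge1$ in use, there is a path $\pi_c$ in $V$ that contains all marked events of all phases in which $c$ is needed, and starts at the first of these events. The paths can be chosen so that every edge lies on at most $31$ of them.*

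*Proof.* Call a phase a *middle* phase if it is neither the first nor the last. Consider a round of a middle phase, with indices $a+1,\dots,a'$. An event $e$ is *inside* the round if $h_a<e\le h_{a'}$. Its index then belongs to the round. A process of $V$ *misses* the round if it has no event inside it.

By Lemma 3(a) with $i=a-1$, at most $m$ of the $2m+2$ slices of the round contain an event that is not above $h_a$. So two consecutive slices consist entirely of events inside the round. By density, fewer than $m/16$ processes miss the round.

Call a process *regular* in a middle phase if it misses at most $M$ of its $6M$ rounds. Fewer than $3m/8$ processes fail to be regular. Hence more than $m/4$ processes are regular in any two given middle phases. The spine has an event inside every round, so it misses none.

*Carriers.* Consider a boundary between two phases, and a colour $c$ that is needed somewhere before it and somewhere after it. We choose a *carrier* for $c$ at this boundary.

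- If $c$ is needed in one of the two adjacent phases, the carrier is the spine.
- Otherwise both phases are middle phases, and the carrier is the line of a process that is regular in both.

There are at most $M\le3m$ colours, so we can arrange that each line is chosen at most $12$ times at each boundary.

*Transfers.* In a phase where $c$ is needed, $\pi_c$ follows the spine. In any other phase between two such phases, it must change from the carrier at the left boundary to the carrier at the right boundary.

Group the rounds of that phase into $3M$ consecutive pairs. The old carrier misses the first round of at most $M$ pairs, and the new carrier misses the second round of at most $M$ pairs. At least $M$ pairs remain. We can therefore give each colour one of its remaining pairs, with different colours receiving different pairs.

In its pair, $\pi_c$ makes a *transfer*. It goes from an event of the old carrier inside the first round to the last marked event of that round, and from there to an event of the new carrier inside the second round. These paths exist by the definition of "inside", and all their events have indices in the pair. Between transfers and phases where $c$ is needed, $\pi_c$ follows its carriers. Since $\rho$ is nondecreasing along carriers, this defines a path.

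*Congestion.* Consider an edge whose target has its index in phase $p$.

- At most one transfer uses the edge.
- At most $6$ paths use it while following the spine, since their colours are needed in phase $p-1$, $p$ or $p+1$.
- At most $24$ paths use it while following its line, namely those carried by that line at one of the two boundaries of $p$.

The total is at most $31$. ∎

**Lemma 6.** *Every dense, correct slicing of a convex piece has a stamping.*

*Proof.* Renumber the colours in use as $1,2,\dots$, in the order in which their paths $\pi_c$ start.

*Stamps and colours.* For every class $C$ of colour $c$, give the stamp $(c,r)$ to all events of $E_j$, where $j$ is the $r$-th smallest element of $R(C)$. Define stamps $(0,r)$ in the same way from $R_0$. By Lemma 4, an event gets at most three stamps, of distinct colours. Ranks are $O(m^8)$.

An edge with source in $F_i$ gets the colour of the class of $i$, or colour $0$ if $i=0$. The indices of both its ends lie in $R_i$, and the slicing is correct. So the conditions on ranks in (R4) hold.

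*Tickets.* Let $1\le i<k$, let $j\in R_i$, and let $q$ be a process. Since $\rho$ and $\sigma$ are nondecreasing along the line of $q$, the $q$-edges with source in $F_i\cap E_j$ form a path. If there are any such edges, extend this path backwards to $h_i$, and forwards along tree edges until it ends in a marked event. Send one ticket along the resulting path, with the colour of the class of $i$.

This path starts and ends at marked events and contains no other marked event. All its events have indices in $R_i$, so they have a stamp of the ticket's colour. Every edge with source in $F_i$ lies on one of these paths, which completes (R4).

An unmarked event passes on every ticket it receives. If it lies on one of the paths for $i$, then either it belongs to $F_i$, in which case its tree edge lies on some path for $i$, or the path continues along its tree edge. This gives (R2).

Each $i$ contributes at most $m(m+1)$ tickets, so a class has $O(m^9)$ tickets. By Lemma 4(b), all $c$-tickets on one edge come from the same class.

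*Clocks.* Clock $0$ is created at $h_1$ and follows the spine. Clock $c\ge1$ is created at the start of $\pi_c$ and follows $\pi_c$. By Lemma 5, each edge carries at most $32$ clocks, and each marked event holds the clocks for its stamps. So (R1) holds.

The balance of clock $c$ after $h_j$ is the number of $c$-tickets that start at an index $\le j$ and end at an index $>j$. By Lemma 4(b), these tickets all belong to one class, so the balance is $O(m^9)$. For the same reason, it is $0$ when the clock arrives at the first marked event of a new class. The clock restarts only at such events, so (R3) holds. ∎

### 5.3 Logarithmically many levels

It remains to find a legal tree that can be cut down to single events by few dense slicings.

**Lemma 7.** *Every graph has a legal tree in which $m(T(f))\le m(T(g))/2$ whenever $f$ is the second child of $g$.*

*Proof.* We construct a tree recursively on every convex set $V$ with a greatest event $g$. Every maximal event of $V\setminus\{g\}$ is the source of an edge into $g$, so there are at most two. If there is none, we are done. If there is one, it becomes the only child of $g$, and we recurse on $V\setminus\{g\}$.

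Suppose there are two, $e$ and $f$. Let $V_e=\{x\in V:x\le e\}$, and define $V_f$ likewise. Every event of $V_e\setminus V_f$ is incomparable with every event of $V_f\setminus V_e$. These two sets therefore share no process. Exchanging $e$ and $f$ if necessary, we have $m(V_f\setminus V_e)\le m(V)/2$.

Make $e$ the first child of $g$ and $f$ the second, and recurse on $V_e$ and $V_f\setminus V_e$. Both sets are convex and have a greatest event. No edge leads from the second set to the first, so the post-order is a linearization. ∎

Put $D=\lfloor\log_2 n\rfloor+\lfloor\log_{16/15}n\rfloor+1$.

**Lemma 8.** *For the tree of Lemma 7, there are partitions of the events into convex pieces, one for each level $d=0,\dots,D$, such that:*

*(a) level $0$ has a single piece;*

*(b) the pieces of level $d+1$ are the slices of dense, correct slicings of the pieces of level $d$;*

*(c) all pieces of level $D$ are singletons.*

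*Proof.* Let $V$ be a piece. The *block* of a spine event $g$ consists of the events of $V$ whose tree path first meets the spine at $g$.

Starting at the bottom of the spine, repeatedly take the longest run of consecutive blocks whose union has at most $\frac{15}{16}m(V)$ processes. If the next block alone has more, take just that block. Mark the highest spine event of each run, and declare an edge inner iff its ends are in the same run.

This slicing is dense by construction. It is correct by $(\dagger)$, since the tree is legal. By $(\dagger)$ and induction, all pieces obtained are intervals of the linearization $\prec$, and hence are convex.

For (c), consider the pieces $V_0\supseteq V_1\supseteq\cdots$ containing a given event. As long as $V_{d+1}$ is not a singleton, the step from $V_d$ to $V_{d+1}$ is of one of two kinds:

1. $m(V_{d+1})\le\frac{15}{16}m(V_d)$;
2. $V_{d+1}$ is the block of an event $g$ with both children in $V_d$.

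There are at most $\log_{16/15}n$ steps of the first kind.

After a step of the second kind, the piece consists of $g$ and part of $T(f)$, where $f$ is the second child of $g$. The event $g'$ in the next such step has two children in its piece, so $g'\ne g$ and $g'\in T(f)$. Hence $m(T(g'))\le m(T(g))/2$. Every event with two children has at least two processes in its subtree, so there are at most $\log_2 n$ steps of the second kind. Thus $V_D$ is a singleton. ∎

**Theorem 2.** *There is a linearization scheme for $n$ processes with $2^{O(\log^2 n)}$ labels.*

*Proof.* A labelling describes a tree, a number $\ell(x)\in\{0,\dots,D-1\}$ for every edge $x$, and the data of a stamping for every level $d<D$. The *$d$-pieces* are the connected components formed by the tree edges with $\ell\ge d$.

The rule for level $d$ considers only edges with $\ell\ge d$. Such an edge is outer if $\ell=d$, and inner otherwise. An event is marked iff it has no outgoing tree edge with $\ell>d$. It is the top of its $d$-piece iff it has no outgoing tree edge with $\ell\ge d$.

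One further bit per event identifies the spines. An event is on a spine iff it is a top, or its parent is on a spine and it is the first of that parent's children in the $d$-piece. The rule checks these bits, checks that marked events are on spines, and checks (R1)–(R4). Each level takes $O(\log n)$ bits, and $D=O(\log n)$.

*Every valid labelling describes a legal tree.* We prove the following by induction on $d\le D$:

1. an edge has $\ell\ge d$ iff its ends lie in the same $d$-piece;
2. every edge $(e,f)$ with $\ell<d$ satisfies $e\prec f$.

Both statements are trivial for $d=0$. Assume them for some $d<D$, and let $V$ be a $d$-piece. By the first statement, the edges considered by the level-$d$ rule at events of $V$ are exactly the edges inside $V$. So the level-$d$ data form a stamping of a slicing of $V$, whose slices are the $(d+1)$-pieces in $V$.

By Lemma 2, this slicing is correct. Edges of $V$ with $\ell>d$ therefore stay within a slice. Edges with $\ell=d$ lead to a later slice, and agree with $\prec$ by $(\dagger)$. This proves both statements for $d+1$. For $d=D$, the second statement says that the tree is legal.

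*Every graph has a valid labelling.* Take the tree of Lemma 7 and the partitions of Lemma 8. Let $\ell(x)$ be the last level at which the ends of $x$ lie in the same piece. By Lemma 8(c), $\ell(x)<D$. The $d$-pieces are exactly the pieces of level $d$, and Lemma 6 provides a stamping for each of their slicings. ∎

*Proof of Theorem 1.* Apply Lemma 1 to the scheme of Theorem 2. Its rule is explicit, so the construction is effective. ∎

## 6 Extensions: Products and Weights

We return to the setting of [8], where components are labelled transition systems that synchronize by rendez-vous and may carry weights.

### 6.1 Products

**Corollary 1.** *Let $\mathbf A$ be a parallel composition with $N$ reachable global states, and let $\Sigma$ be a set of visible actions, distributed over $n$ interface processes. Let $L$ be the projection onto $\Sigma$ of the finite traces of $\mathbf A$, and suppose that $L$ is trace-closed.*

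*Then there are transition systems $\mathcal S_1,\dots,\mathcal S_n$ with $N^2\cdot2^{O(\log^2 n)}$ states each, a domain-preserving renaming of their actions into $\Sigma$, and a set of final global states, such that $L$ consists of the renamed traces of $\mathcal S_1\parallel\dots\parallel\mathcal S_n$ that end in a final state.*

*Proof.* Hiding the other actions and eliminating silent moves gives an automaton for $L$ with $N$ states. Let $\mathcal B$ be the asynchronous automaton of Theorem 1.

Take the transitions of $\mathcal B$ as new actions, each renamed to the action it reads. The system $\mathcal S_p$ has the states of process $p$, and performs the $p$-component of every transition that involves $p$. The runs of the parallel composition are exactly those of $\mathcal B$. ∎

### 6.2 Weights

Let the transitions of an automaton, or of an asynchronous automaton, have nonnegative weights. The weight of a word is the least total weight of an accepting run on it, or $\infty$ if there is none.

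**Theorem 3.** *Let $\mathcal A$ be a weighted automaton with $N$ states that gives equivalent words the same weight. Then some weighted asynchronous automaton of size $N^2\cdot2^{O(\log^2 n)}$ gives every word the same weight as $\mathcal A$.*

*Proof.* Use the construction of Lemma 1 with the scheme of Theorem 2. An $a$-transition of $\mathcal B$ arises from steps along $\eta(a)$, exactly one of which uses a transition of $\mathcal A$. Give it the least weight of a transition of $\mathcal A$ that can be used in this way.

An accepting run of $\mathcal B$ on $w$ then yields an accepting run of $\mathcal A$, of the same weight, on a word equivalent to $w$.

Conversely, fix a valid labelling of $G(\eta(w)z)$ in the linearization scheme. Its post-order spells a word equivalent to $w$. Every accepting run of $\mathcal A$ on that word yields an accepting run of $\mathcal B$ on $w$ of no greater weight. So the two minima agree. ∎

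## 7 Conclusions

We have shown that every trace-closed regular language can be distributed over its processes at a cost that is quadratic in the given automaton and quasi-polynomial in the number of processes. The main step is independent of the automaton: a linearization can be certified locally with $O(\log^2 n)$ bits, however long the execution is.

Our automata guess, may block after a wrong guess, and accept by global final states. The result therefore does not improve the bounds for deterministic automata or for runtime monitors. The constants are large, and the construction has not been implemented.

We have not reached a polynomial bound. The exponent $\log^2 n$ is the product of the number of levels and the number of bits per level. By Lemma 1, a linearization scheme with $O(\log n)$ bits per edge would give asynchronous automata of size $N^2n^{O(1)}$. Whether such a scheme exists remains open.
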